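\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cN{{\mathcal N}}
\newcommand\eps{\varepsilon}

\title{Tur\'an-good graphs by deleting vertices of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph $H$ is $F$-Tur\'an-good if, for large $n$, no $n$-vertex $F$-free graph has more copies of $H$ than the Tur\'an graph with $\chi(F)-1$ classes. Gerbner showed how to build such graphs by attaching cliques when $F$ has a color-critical edge, and proved that non-trivial ones exist exactly when $F$ has a color-critical vertex.

We derive both theorems from one elementary argument, which repeatedly deletes a vertex of minimum degree. It needs no removal lemma, no stability theorem for subgraph counts and no progressive induction.
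\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{T}, the number of edges in an $n$-vertex $K_{r+1}$-free graph is maximized by $T_r(n)$, the complete $r$-partite graph whose class sizes differ by at most one. Zykov \cite{zykov} proved the same for the number of cliques of any given order. More generally, write $\cN(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\ex(n,H,F)$ for its maximum over the $F$-free graphs $G$ on $n$ vertices. The general theory of this function begins with Alon and Shikhelman \cite{as}.

Gy\H ori, Pach and Simonovits \cite{gypl} and Gerbner and Palmer \cite{gp} studied when the Tur\'an graph remains optimal. Let $\chi(F)=r+1$. A graph $H$ with $\chi(H)\le r$ is called \textit{$F$-Tur\'an-good} if $\ex(n,H,F)=\cN(H,T_r(n))$ for all large $n$.\footnote{In \cite{good} it is required that $H$ does not contain $F$, instead of $\chi(H)\le r$. The two definitions agree if $F$ has no isolated vertices, and isolated vertices of $F$ do not affect $\ex(n,H,F)$ for large $n$.} Edgeless graphs always have this property, and for $r=1$ no other graph does, so we assume $r\ge 2$ throughout. An edge or a vertex of $F$ is \textit{color-critical} if its removal leaves an $r$-colorable graph.

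We give a simpler proof of the two main results of Gerbner \cite{good}. The first one is Theorem 1.5 there; its case $F=K_{r+1}$ goes back to \cite{gp}.

\begin{thm}\label{edge}
Let $F$ be an $(r+1)$-chromatic graph with a color-critical edge, and let $H$ be $F$-Tur\'an-good. Suppose that an $r$-colorable graph $H'$ arises from the disjoint union of $H$ and $K_r$ by adding edges between this $K_r$ and a clique $X$ of $H$. Then $H'$ is $F$-Tur\'an-good. Furthermore, every $n$-vertex $F$-free graph $G$ with $\chi(G)>r$ satisfies $\ex(n,H',F)-\cN(H',G)=\Omega(n^{|V(H')|-1})$.
\end{thm}

The statement in \cite{good} has two more assumptions, which we will not need: that $H$ is $K_{r+1}$-Tur\'an-good and that $\ex(n,K_{r+1},F)=o(n^r)$. The $r$-colorability of $H'$ is tacit there, and it is necessary, since otherwise $T_r(n)$ contains no copy of $H'$. Theorem \ref{edge} implies the conjecture from \cite{gp} that paths and even cycles are $C_{2\ell+1}$-Tur\'an-good.

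The second result is the following characterization.

\begin{thm}[Gerbner \cite{good}]\label{vertex}
Let $\chi(F)\ge 3$. Some graph with at least one edge is $F$-Tur\'an-good if and only if $F$ has a color-critical vertex.
\end{thm}

Let us recall the known proofs. In \cite{good}, Theorem \ref{edge} is deduced from the exact value of $\ex(n,K_r,F)$, which Ma and Qiu \cite{mq} obtained by the stability method, and from a refinement of their result in \cite{multiple}. Theorem \ref{vertex} has a separate and much longer proof, by progressive induction. Later Hei, Hou and Liu \cite{hhl} and Gerbner \cite{stab} developed a common approach to such results; see also Chen and Liu \cite{cl}. There one applies the removal lemma, uses a stability theorem to show that an extremal graph is within $o(n^2)$ edges of a complete $r$-partite graph, and then eliminates the exceptional vertices. That approach already dispenses with the assumption on $\ex(n,K_{r+1},F)$, see \cite[Theorem 1.7]{stab}.

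Our starting point is an observation from \cite{multiple}: a vertex of small degree lies in $\Omega(n^{r-1})$ fewer copies of $K_r$ than a vertex of $T_r(n)$. In \cite{multiple} one such vertex is deleted, and the theorem of Ma and Qiu is applied to the rest. We instead keep deleting until the minimum degree is large, and \textit{charge the copies of $K_{r+1}$ to the deleted vertices}. Each of these vertices is in only $o(n^r)$ copies of $K_{r+1}$. Hence, when an $h$-vertex graph is counted, each deletion accounts for a loss of $\Omega(n^{h-1})$ and a gain of $o(n^{h-1})$. This comparison is valid however many vertices are deleted, so we never have to show that a graph with many copies of $H$ is close to $T_r(n)$.

The only results we use without proof are Hall's theorem and Theorem \ref{box} below, the hypergraph version of the K\H ov\'ari--S\'os--Tur\'an theorem. Section 2 contains the deletion argument and the proof of Theorem \ref{edge}. In Section 3 we apply the same argument to obtain Theorem \ref{vertex}, and Section 4 lists some consequences.

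\section{Forbidden graphs with a color-critical edge}

For integers $t>p\ge 1$, let $F_{p,t}$ be the complete $r$-partite graph with classes of size $t$, with a star of $p$ edges added inside one class. In the three lemmas of this section, $F$ is a fixed $(r+1)$-chromatic subgraph of $F_{p,t}$. Theorem \ref{edge} needs only $p=1$; larger values of $p$ are used in Section 3. All asymptotic estimates are uniform over the host graphs and their vertices.

\begin{thm}[Erd\H os \cite{erdos}]\label{box}
For fixed $r$ and $t$, an $r$-uniform hypergraph on $n$ vertices that contains no complete $r$-partite $r$-uniform hypergraph with classes of size $t$ has $o(n^r)$ hyperedges.
\end{thm}

The first two lemmas are of a standard kind, and we prove them to keep the argument self-contained. The first follows from results in \cite{as}; the proof below imitates Erd\H os's proof of Tur\'an's theorem \cite{erdos2}.

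\begin{lemma}\label{local}
In an $F$-free graph with at most $n$ vertices, a vertex of degree $d$ is in $o(n^r)$ copies of $K_{r+1}$ and in at most $\left(\frac{d}{r-1}\right)^{r-1}+o(n^{r-1})$ copies of $K_r$.
\end{lemma}

\begin{proof}
The neighborhood of the vertex contains no complete $r$-partite graph with classes of size $t$, as that would give a copy of $F_{p,t}$. By Theorem \ref{box} it contains $o(n^r)$ copies of $K_r$, which is the first statement. The second follows from the case $q=r-1$ of this claim: a graph with $d\le n$ vertices and $o(n^{q+1})$ copies of $K_{q+1}$ has at most $(d/q)^q+o(n^q)$ copies of $K_q$.

The claim is trivial for $q=1$. For $q>1$, after deleting $o(n)$ vertices we may assume that every neighborhood contains $o(n^q)$ copies of $K_q$. Let $u$ have maximum degree $\Delta$. All but $o(n^q)$ copies of $K_q$ contain one of the at most $d-\Delta$ vertices outside the neighborhood of $u$. By induction, each of these vertices is in at most $\left(\frac{\Delta}{q-1}\right)^{q-1}+o(n^{q-1})$ copies. Finally, $(d-\Delta)\left(\frac{\Delta}{q-1}\right)^{q-1}\le (d/q)^q$ by the AM--GM inequality.
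\end{proof}

For $p=1$, the next lemma is a weak form of a theorem of Erd\H os and Simonovits \cite{valence}. The greedy embedding at the end of its proof is the usual one, see \cite{sim,stab}.

\begin{lemma}\label{core}
There are $\eps>0$ and $m_0$ such that the vertex set of every $F$-free graph with $m\ge m_0$ vertices and minimum degree at least $(1-1/r-\eps)m$ has a partition $V_1,\dots,V_r$ in which every class induces a graph of maximum degree less than $p$.
\end{lemma}

\begin{proof}
Let $\eps=1/(12tr^3)$. Every vertex has at most $(1/r+\eps)m$ non-neighbors, counting itself. Thus any $r-1$ vertices have at least $(1/r-(r-1)\eps)m$ common neighbors, and there are $\Omega(m^r)$ copies of $K_r$. For such a copy $v_1,\dots,v_r$, let $D$ be its common neighborhood, and let $D_i$ be the common neighborhood of the vertices $v_j$ with $j\ne i$. Every vertex of $D$ and every edge inside $D_i$ gives a $K_{r+1}$. Hence the sum of $m|D|+\sum_i e(D_i)$ over all copies of $K_r$ is at most $O(m)$ times the number of copies of $K_{r+1}$, so it is $o(m^{r+2})$ by Lemma \ref{local}. We can therefore fix a copy with $|D|=o(m)$ and $e(D_i)=o(m^2)$ for every $i$.

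Remove from $D_i$ the vertices of $D$ and the $o(m)$ vertices with more than $\eps m$ neighbors in $D_i$, and call the rest $C_i$. The sets $C_i$ are pairwise disjoint and $|C_i|\ge (1/r-r\eps)m$. Let $U_i\supseteq C_i$ be the set of all vertices with at most $\eps m$ neighbors in $C_i$. Such a vertex has at least $(1/r-(r+1)\eps)m$ non-neighbors in $C_i$, so
\begin{equation}\label{few}
\text{every vertex of $U_i$ has at most $(r+2)\eps m$ non-neighbors outside $C_i$.}
\end{equation}

For each vertex $v$, choose a set $C_i$ in which $v$ has the fewest neighbors, and put $v$ into $V_i$. For $j\neq i$, it has at least $(1/r-(2r+1)\eps)m\ge 2m/(3r)$ neighbors in $C_i\cup C_j$, hence at least $m/(3r)$ in $C_j$. We claim that $v$ has fewer than $p$ neighbors in $U_i$. Otherwise take $v$, $p$ of these neighbors and $t-p-1$ further vertices of $C_i$ as the first class of $F_{p,t}$. Then, for each $j\ne i$ in turn, pick $t$ neighbors of $v$ in $C_j$ that are adjacent to all vertices of the earlier classes. This is possible, since by \eqref{few} at most $rt(r+2)\eps m\le m/(6r)$ of the neighbors of $v$ in $C_j$ are excluded. We obtain $F_{p,t}$, a contradiction.

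In particular, $v$ has fewer than $p\le\eps m$ neighbors in $C_i$. Thus $V_i\subseteq U_i$, and the claim gives the lemma.
\end{proof}

As in \cite{good,nonalign}, we count separately those copies of $H$ in $G$ whose vertex set contains no $K_{r+1}$ of $G$; we call them \textit{nice}. Let us say that an $r$-colorable graph $H$ is \textit{clique-bounded} if for every large $n$ there is a number $w=w(n)$ such that every $n$-vertex $F$-free graph $G$ contains at most $w\,\cN(K_r,G)$ nice copies of $H$, with equality for $G=T_r(n)$. The following lemma is the main step for both theorems.

\begin{lemma}\label{delete}
Let $H$ be a clique-bounded graph on $h$ vertices. There is a $c>0$ such that for large $n$, the vertex set of every $n$-vertex $F$-free graph $G$ has a partition $S,V_1,\dots,V_r$ into possibly empty sets with the following properties. Each $V_i$ induces a graph of maximum degree less than $p$, and the graph $G'$ obtained from $G$ by removing the edges inside the sets $V_i$ satisfies
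\[\cN(H,G')\le \cN(H,T_r(n))-c|S|n^{h-1}.\]
\end{lemma}

\begin{proof}
Starting from $G$, repeatedly delete a vertex of minimum degree, until no vertex is left or Lemma \ref{core} applies to the remaining graph. Let $S$ be the set of deleted vertices, let $s=|S|$, and let $V_1,\dots,V_r$ be the resulting partition of the remaining vertices.

Consider the vertex deleted when $m$ vertices were left. Either $m<m_0$, or its degree was less than $(1-1/r-\eps)m$. By Lemma \ref{local}, in both cases its deletion destroyed at most $(1-\eps)(m/r)^{r-1}+o(n^{r-1})$ copies of $K_r$. In comparison, passing from $T_r(m)$ to $T_r(m-1)$ destroys $(m/r)^{r-1}+O(n^{r-2})$ copies. The $r$-partite graph $G'-S$ has at most $\prod_i|V_i|\le\cN(K_r,T_r(n-s))$ copies of $K_r$. Therefore
\[\cN(K_r,T_r(n))-\cN(K_r,G')\ge\sum_{m=n-s+1}^{n}\left(\eps (m/r)^{r-1}-o(n^{r-1})\right)=\Omega(sn^{r-1}),\]
since $m\ge n/2$ in at least half of the terms. We have $w=\cN(H,T_r(n))/\cN(K_r,T_r(n))=\Theta(n^{h-r})$, so $G'$ contains at most $\cN(H,T_r(n))-\Omega(sn^{h-1})$ nice copies of $H$.

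Every $K_{r+1}$ in $G'$ meets $S$, thus by Lemma \ref{local} there are at most $s\cdot o(n^r)$ of them. Each is contained in the vertex set of $O(n^{h-r-1})$ copies of $H$. Hence at most $s\cdot o(n^{h-1})$ copies of $H$ in $G'$ are not nice, and the lemma follows.
\end{proof}

We now recall and prove Theorem \ref{edge}. The use of Hall's theorem is taken from \cite{gp}.

\begin{theorem*}
Let $F$ be an $(r+1)$-chromatic graph with a color-critical edge, and let $H$ be $F$-Tur\'an-good. Suppose that an $r$-colorable graph $H'$ arises from the disjoint union of $H$ and $K_r$ by adding edges between this $K_r$ and a clique $X$ of $H$. Then $H'$ is $F$-Tur\'an-good. Furthermore, every $n$-vertex $F$-free graph $G$ with $\chi(G)>r$ satisfies $\ex(n,H',F)-\cN(H',G)=\Omega(n^{|V(H')|-1})$.
\end{theorem*}

\begin{proof}
We have $F\subseteq F_{1,t}$ for $t=|V(F)|$. With $p=1$, Lemma \ref{delete} gives $G'=G$, and $S\neq\emptyset$ if $\chi(G)>r$. So both statements follow once we show that $H'$ is clique-bounded.

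Let $X=\{x_1,\dots,x_\ell\}$, where $\ell\le r$, and let $Q$ be the vertex set of the added $K_r$. Let $\mu$ be the number of bijections $\psi\colon Q\to\{1,\dots,r\}$ such that $\psi(y)\ne i$ whenever $yx_i$ is an edge of $H'$. We count the embeddings of $H'$ into an $n$-vertex $F$-free graph $G$ whose image is nice. First we choose the $r$-clique $K$ onto which $Q$ is mapped, in $\cN(K_r,G)$ ways. Then we choose an embedding $\varphi$ of $H$ into $G-K$. As $H$ is $F$-Tur\'an-good, there are at most $|\mathrm{Aut}(H)|\,\cN(H,T_r(n-r))$ choices.

It remains to choose the bijection from $Q$ to $K$, and we may assume that $K\cup\varphi(X)$ contains no $K_{r+1}$. Then every $Z\subseteq\varphi(X)$ has at most $r-|Z|$ common neighbors in $K$. This is Hall's condition for the non-adjacent pairs, so we can list $K$ as $u_1,\dots,u_r$ with $u_i$ not adjacent to $\varphi(x_i)$ for $i\le\ell$. No neighbor of $x_i$ can be mapped to $u_i$, which leaves at most $\mu$ bijections.

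If $G=T_r(n)$, then $G-K$ is $T_r(n-r)$, and the pairs $u_i\varphi(x_i)$ are the only non-adjacent pairs between $K$ and $\varphi(X)$. Thus all our bounds are attained, and $H'$ is clique-bounded.
\end{proof}

\section{Forbidden graphs with a color-critical vertex}

The substance of Theorem \ref{vertex} is the following statement, which is Theorem 3.3 in \cite{good}. The observation in the second paragraph of the proof is also from \cite{good}, and the count in the first paragraph extends one made for $C_4$ in \cite{gp}.

\begin{thm}[Gerbner \cite{good}]\label{complete}
Let $a\ge 1$ and $b>2a-2$. Let $F=K_{1,a,\dots,a}$ have $r+1$ classes and let $H=K_{b,\dots,b}$ have $r$ classes. Then $H$ is $F$-Tur\'an-good, and for large $n$, every $n$-vertex $F$-free graph with $\ex(n,H,F)$ copies of $H$ contains $T_r(n)$.
\end{thm}

\begin{proof}
Note that $F\subseteq F_{a,a+1}$, and let $G$ be an $n$-vertex $F$-free graph. Given an $r$-clique $K=\{v_1,\dots,v_r\}$ of $G$, let $W_i$ be the set of vertices outside $K$ whose only non-neighbor in $K$ is $v_i$. These sets are disjoint. If a nice copy of $H$ has $K$ as a subgraph, then the other $b-1$ vertices in the class of $v_i$ belong to $W_i$. So there are at most $\prod_i\binom{|W_i|}{b-1}$ such copies. As $\binom{x}{b-1}$ is non-decreasing and log-concave in $x$, this product is largest when the sizes $|W_i|$ add up to $n-r$ and differ by at most one. Every $r$-clique of $T_r(n)$ is in exactly that many copies. Since $H$ has $b^r$ copies of $K_r$, summing over $K$ shows that $H$ is clique-bounded.

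Apply Lemma \ref{delete} with $p=a$ and $h=rb$, and consider a copy of $H$ in $G$. If it has no edge inside $V_i$, then it has at most $b$ vertices in $V_i$. If it has an edge $uv$ inside $V_i$, then each of its vertices is a neighbor of $u$ or of $v$, so it has at most $2a-2<b$ vertices in $V_i$. Thus a copy that is not in $G'$ has fewer than $rb$ vertices outside $S$. It therefore contains a vertex of $S$, as well as one of the $O(n)$ edges inside the sets $V_i$, and there are $O(|S|n^{h-2})$ such copies. Hence
\[\cN(H,G)\le \cN(H,T_r(n))-c|S|n^{h-1}+O(|S|n^{h-2})\le\cN(H,T_r(n))\]
for large $n$. In the case of equality $S$ is empty and every copy of $H$ is a nice copy in $G'$. As $H$ is clique-bounded, we get $\cN(K_r,T_r(n))\le\cN(K_r,G')\le\prod_i|V_i|$, which forces the $r$-partite graph $G'$ to be balanced and complete.
\end{proof}

Theorem \ref{vertex}, repeated below, now follows in the same way as in \cite{good}.

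\begin{theorem*}
Let $\chi(F)\ge 3$. Some graph with at least one edge is $F$-Tur\'an-good if and only if $F$ has a color-critical vertex.
\end{theorem*}

\begin{proof}
Let $\chi(F)=r+1$. If $F$ has a color-critical vertex, then for some $a$ every $F$-free graph avoids the complete $(r+1)$-partite graph $K_{1,a,\dots,a}$. Since $T_r(n)$ is $F$-free, the graph $H$ of Theorem \ref{complete} is $F$-Tur\'an-good.

Suppose that $F$ has no color-critical vertex, and let $H$ be an $r$-colorable graph with an edge. Obtain $G$ from $T_r(n)$ by joining a vertex $v$ to the rest of its class. Then $G$ is $F$-free, because $G-v$ is $r$-colorable. For large $n$, $T_r(n)-v$ contains a copy of $H$ with an edge $xy$ such that $x$ is in the class of $v$. Replacing $y$ by $v$ gives a copy of $H$ in $G$ that uses the new edge $xv$. Thus $\cN(H,G)>\cN(H,T_r(n))$.
\end{proof}

\section{Concluding remarks}

$\bullet$ Let $F$ be $3$-chromatic with a color-critical edge, for example an odd cycle or a book. Starting from $K_1$ or from the graph with no vertices, Theorem \ref{edge} shows that every path is $F$-Tur\'an-good. A path on $2k\ge 4$ vertices lies in at most one $C_{2k}$, and in exactly one in $T_2(n)$, so even cycles are $F$-Tur\'an-good as well (this reduction is from \cite{gp}). This recovers Corollaries 1.7 and 1.8 of \cite{good}.

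\smallskip

$\bullet$ Proposition 1.6 of \cite{good} is a variant of Theorem \ref{edge}. There $H$ has a unique proper $r$-coloring, and the vertices $y_1,\dots,y_r$ of $Q$ may be joined to any vertices of $H$, provided that $H'$ is $r$-colorable and each $y_i$ is in an $r$-clique of $H'$ avoiding $y_{i+1},\dots,y_r$. Our proof applies with $\mu$ replaced by $1$, by the following observation from \cite{good}. If $y_1,\dots,y_r$ are placed in this order, then two possible images in $K$ for some $y_i$ would give a $K_{r+1}$ on the vertex set of the copy. In $T_r(n)$ a placement always exists, since the unique coloring of $H$ extends to $H'$.

\smallskip

$\bullet$ Lemma \ref{delete} gives more than the last statement of Theorem \ref{edge}. If at least $s$ vertices must be deleted from $G$ to make it $r$-colorable, then $\ex(n,H',F)-\cN(H',G)=\Omega(sn^{|V(H')|-1})$, uniformly in $s$. A similar bound for graphs close to a complete $r$-partite graph is noted in \cite{stab}.

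\end{document}
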